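\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}_T}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\id}{\mathfrak{e}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Ws}{\bar{W}^{*}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\se}{\stackrel{P^{1/b_n^2}}{\longrightarrow}}

\begin{document}

\title[A pathwise proof of the MDP for waiting-time dependent queues]{A Pathwise Proof of the Moderate Deviation Principle for Queues with Waiting-time Dependent Interarrival and Service Times}
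\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sample-path moderate deviation principle (MDP) of Feng, Hasenbein and Pang for a single-server queue whose interarrival and service times are random affine functions of the waiting time. The assumptions and conclusions are unchanged. The proof rests on one deterministic inequality, which compares the scaled waiting time process with an absolutely continuous solution of the limiting equation. It follows from an integration by parts and Gronwall's lemma, and it serves in the overloaded, critically loaded and underloaded regimes alike. The only probabilistic inputs are the classical MDP for a random walk and a Chernoff bound. No martingale estimates, exponential tightness criteria or auxiliary Markov chains are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Congestion often changes the behavior of a service system: long delays discourage arrivals and alter the pace of service. \citet{Whi90} modeled this feedback by letting interarrival and service times be random affine functions of the waiting time. The waiting times then obey
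\begin{equation}\label{eq:intro}
W_{i+1}=(C_iW_i+X_i)^+,\qquad i\in\mathbb{N}_0,
\end{equation}
which is Lindley's recursion when $C_i\equiv1$.

Normal approximations for \eqref{eq:intro} go back to \citet{Whi90}. \citet{BMR16} obtained a reflected Ornstein--Uhlenbeck limit for deterministic coefficients of the form $1-\alpha/n$. Sample-path moderate deviation principles (MDPs) were proved by \citet{Puh99} for conventional queues in critical loading, and by \citet{DJ15} for a class of recursions without reflection. The MDP for \eqref{eq:intro}, with $C_i=1-\Theta_i/n$, is due to \citet{FHP}. Theirs is the only proof we know of, and our purpose is to give a simpler one.

The difficulty lies in one term. If $\Wt^n_i$ is the centered and scaled waiting time and $\theta=\EE\Theta_0$, then replacing $\Theta_i$ by $\theta$ in the feedback produces the error
\begin{equation}\label{eq:error}
\frac1n\sum_{i<\fl{nt}}(\Theta_i-\theta)\,\Wt^n_i ,
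\end{equation}
whose weights are the unknown process itself. \citet{FHP} first bound the fluid-scaled queue through auxiliary unreflected chains. They use exponential supermartingales to prove that \eqref{eq:error} is exponentially tight, deduce exponential tightness of $\Wt^n$, and return to the supermartingales to show that \eqref{eq:error} vanishes. Further arguments deal with the regulator in the overloaded case and, by a random time change, with the underloaded case.

We never estimate \eqref{eq:error}. Instead we compare $\Wt^n$ with a fixed absolutely continuous path $\phi$, and put $\phi$ in place of $\Wt^n$ in that sum. After an integration by parts, the law of large numbers for $\Theta_i$ shows that the new sum is small. The cost of the substitution is linear in $|\Wt^n-\phi|$, with coefficients $|\Theta_i|/n$ of bounded total mass, so Gronwall's lemma absorbs it. The result is Lemma~\ref{lem:compare}, which needs no prior bound on the queue and no sign condition on $C_i$. The two centerings differ only in the position of a reflecting barrier, and the underloaded case is the choice $\phi=0$.

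The ingredients are classical. Transferring a large deviation principle by an estimate near each path of finite cost is the method of \citet{Aze80} for small-noise diffusions; it is close to the extended contraction principle used by \citet{PW97}. Combining Gronwall's lemma with the Lipschitz property of the Skorokhod map is standard, as in \citet{RW04}. Lemma~\ref{lem:chernoff} is a crude form of the bound of \citet{Kin64}. The theorems belong to \citet{FHP}, and the evaluation of the rate function in Section~\ref{sec:explicit} is essentially theirs. What we add is the observation that Lemma~\ref{lem:compare} replaces all of their analysis of the error terms and the regulator.

\subsection{Organization of the paper}
Section~\ref{sec:model} states the model and the results. Section~\ref{sec:estimates} contains the two lemmas, and Section~\ref{sec:proofs} derives the theorems from them. Appendix~\ref{app} recalls a few elementary facts about reflection maps and the $J_1$ topology.

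\subsection{Preliminaries and notations}
Fix $T>0$. Let $\DD$ be the space of real c\`adl\`ag paths on $[0,T]$ with the $J_1$ topology, $\AC$ the set of absolutely continuous paths, and $\AC_0$ the set of those that start at $0$. We write $\|x\|_t=\sup_{s\le t}|x(s)|$ and $\id(t)=t$. Stieltjes integrals $\int_0^t$ are taken over $(0,t]$, and empty sums are zero.

Fix a positive sequence with $b_n\to\infty$ and $b_n/\sqrt n\to0$, and put $s_n=b_n\sqrt n$. Random paths $x^n$ satisfy an \emph{MDP with rate $b_n^2$ and rate function $I$} if $I$ has compact level sets and, for all open $G$ and closed $E$ in $\DD$,
\[
\liminf_{n\to\infty}\frac1{b_n^2}\log\PP(x^n\in G)\ge-\inf_G I,\qquad
\limsup_{n\to\infty}\frac1{b_n^2}\log\PP(x^n\in E)\le-\inf_E I .
\]
We call a sequence of events $E_n$ \emph{negligible} if $b_n^{-2}\log\PP(E_n)\to-\infty$. A finite union of negligible sequences is negligible. We write $\zeta_n\se\zeta$ if $\{|\zeta_n-\zeta|>\delta\}$ is negligible for every $\delta>0$.

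\section{Model Formulation and Main Results}\label{sec:model}

\subsection{The model}
In the $n$-th queue, customer $i$ waits for a time $W^n_i$. The service time of this customer, minus the time until the next arrival, is $X^n_i-\Theta_iW^n_i/n$. Under first-in first-out service this gives
\begin{equation}\label{eq:W}
W^n_{i+1}=\Big(\big(1-\tfrac1n\Theta_i\big)W^n_i+X^n_i\Big)^+,\qquad W^n_0\ge0 .
\end{equation}

\begin{assumption}[Model Assumptions]\label{ass:model}
The $\Theta_i$ are i.i.d.\ with mean $\theta$ and variance $\sigma_\Theta^2$. For each $n$, the $X^n_i$ are i.i.d.\ and independent of $\{\Theta_i\}$. Their means $\mu_n$ converge to $\mu\in\mathbb{R}$, and their variances converge to $\sigma_X^2\in(0,\infty)$.
\end{assumption}

\subsection{Moderate Deviation Results}\label{sec:results}
For a centering constant $\Ws\ge0$, specified in Theorem~\ref{thm:main}, set
\[
\Wt^n_i=\frac{W^n_i-n\Ws}{s_n},\qquad \Wt^n(t)=\Wt^n_{\fl{nt}},\quad t\in[0,T].
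\]

\begin{assumption}[MDP Assumptions]\label{ass:mdp}
\leavevmode
\begin{enumerate}[(i)]
\item $\Wt^n_0\se w_0$ for some $w_0\in\mathbb{R}$.
\item $\EE e^{a|\Theta_0|}<\infty$ and $\sup_n\EE e^{a|X^n_0|}<\infty$ for some $a>0$.
\item $\sqrt n\,(\mu_n-\mu)/b_n\to r\in\mathbb{R}$.
\end{enumerate}
\end{assumption}

For $\sigma>0$ define
\[
J_\sigma(\psi)=\frac1{2\sigma^2}\int_0^T\dot\psi(t)^2\dd t\quad\text{if }\psi\in\AC_0,\qquad J_\sigma(\psi)=\infty\quad\text{otherwise}.
\]
Let $J_0$ be $0$ at the zero path and $\infty$ elsewhere. Put $I_X=J_{\sigma_X}$ and $I_\Theta=J_{\sigma_\Theta}$. We quote one limit theorem, on which the original proof also relies; see \citet[Section~6]{PW97}.

\begin{theorem}[MDP for Random Walks]\label{thm:RW}
For each $n$ let $\xi^n_0,\xi^n_1,\dots$ be i.i.d. Suppose that $\operatorname{Var}\xi^n_0\to\sigma^2>0$ and $\sup_n\EE e^{a|\xi^n_0|}<\infty$ for some $a>0$. Then
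\begin{equation}\label{eq:S}
S^n(t)=\frac1{s_n}\sum_{i<\fl{nt}}(\xi^n_i-\EE\xi^n_i),\qquad t\in[0,T],
\end{equation}
satisfies an MDP with rate $b_n^2$ and rate function $J_\sigma$.
\end{theorem}

The rate functions involve two maps. For $x\in\DD$, let $\mathcal{M}_\theta(x)$ be the solution of $\phi=x-\theta\int_0^\cdot\phi\dd s$. If $x(0)\ge0$, let $\mathcal{R}_\theta(x)$ be the solution of
\begin{equation}\label{eq:Rtheta}
\phi=x-\theta\int_0^\cdot\phi\dd s+l\ \ge0,\qquad l\text{ nondecreasing},\quad l(0)=0,\quad\int_0^T\phi\dd l=0 .
\end{equation}
The next two statements are Theorems 2.5 and 2.6 of \citet{FHP}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:model} and~\ref{ass:mdp} hold.
\begin{enumerate}[(i)]
\item If $\mu>0$, $\theta>0$ and $\Ws=\mu/\theta$, then $\Wt^n$ satisfies an MDP with rate $b_n^2$ and rate function
\[
I(\phi)=\inf\big\{I_X(\psi_1)+I_\Theta(\psi_2):\ \phi=\mathcal{M}_\theta\big(w_0+\psi_1-\tfrac\mu\theta\psi_2+r\id\big)\big\}.
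\]
\item If $\mu=0$, $\theta\ge0$ and $\Ws=0$, then $\Wt^n$ satisfies an MDP with rate $b_n^2$ and rate function
\[
I(\phi)=\inf\big\{I_X(\psi_1):\ \phi=\mathcal{R}_\theta(w_0+\psi_1+r\id)\big\}.
\]
\item If $\mu<0$, $\Ws=0$ and $w_0=0$, then $\|\Wt^n\|_T\se0$, whatever the sign of $\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:explicit}
In case (i), for $\phi\in\AC$ with $\phi(0)=w_0$,
\[
I(\phi)=\frac{\theta^2}{2(\theta^2\sigma_X^2+\mu^2\sigma_\Theta^2)}\int_0^T(\dot\phi-r+\theta\phi)^2\dd t .
\]
In case (ii), for nonnegative $\phi\in\AC$ with $\phi(0)=w_0$,
\[
I(\phi)=\frac1{2\sigma_X^2}\int_0^T\Big(1_{\{\phi>0\}}(\dot\phi-r+\theta\phi)^2+1_{\{\phi=0\}}(r^+)^2\Big)\dd t .
\]
In both cases $I(\phi)=\infty$ for all other $\phi$.
\end{theorem}

\section{Two Estimates}\label{sec:estimates}

\subsection{A pathwise comparison}
Put $\xi^n_i=X^n_i-\Ws\Theta_i$ and $\beta_n=n\Ws/s_n$. Centering and scaling \eqref{eq:W} gives
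\begin{equation}\label{eq:rec}
\Wt^n_{i+1}=\max\Big\{\Wt^n_i+\frac{\xi^n_i}{s_n}-\frac{\Theta_i}n\Wt^n_i,\ -\beta_n\Big\},\qquad \Wt^n_0\ge-\beta_n .
\end{equation}
Reflection at the level $-\beta$ is the map
\[
\Gamma_\beta(x)(t)=x(t)+\sup_{s\le t}\,(-\beta-x(s))^+ .
\]
It fixes every path that stays in $[-\beta,\infty)$, and the formula shows that
\begin{equation}\label{eq:lip}
\|\Gamma_\beta(x)-\Gamma_\beta(y)\|_t\le2\|x-y\|_t,\qquad t\in[0,T].
\end{equation}
Define
\[
Y^n(t)=\Wt^n_0+\frac1{s_n}\sum_{i<\fl{nt}}\xi^n_i,\qquad
H^n(t)=\frac1n\sum_{i<\fl{nt}}\Theta_i,\qquad
K_n=\frac1n\sum_{i<\fl{nT}}|\Theta_i| .
\]
Then we have the exact representation
\begin{equation}\label{eq:rep}
\Wt^n=\Gamma_{\beta_n}\Big(Y^n-\int_0^\cdot\Wt^n(s-)\dd H^n(s)\Big).
\end{equation}
Indeed, let $u_k$ be the value at time $k/n$ of the step function in parentheses, and let $l_k=\Wt^n_k-u_k$. By \eqref{eq:rec}, $l_0=0\ge-\beta_n-u_0$ and $l_{k+1}=\max\{l_k,-\beta_n-u_{k+1}\}$. Hence $l_k=\max_{j\le k}(-\beta_n-u_j)^+$.

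The following lemma holds at every sample point. For $\phi\in\AC$, write $N(\phi)=\|\phi\|_T+\int_0^T|\dot\phi|\dd t$.

\begin{lemma}\label{lem:compare}
If $x\in\DD$ and $\phi\in\AC$ satisfy
\begin{equation}\label{eq:ref}
\phi=\Gamma_{\beta_n}\Big(x-\theta\int_0^\cdot\phi(s)\dd s\Big),
\end{equation}
then
\[
\|\Wt^n-\phi\|_T\le2e^{2K_n}\Big(\|Y^n-x\|_T+N(\phi)\,\|H^n-\theta\id\|_T\Big).
\]
\end{lemma}

\begin{proof}
Let $\Delta=H^n-\theta\id$ and $\eta=\|Y^n-x\|_T+N(\phi)\|\Delta\|_T$. The arguments of $\Gamma_{\beta_n}$ in \eqref{eq:rep} and \eqref{eq:ref} differ at time $t$ by
\[
(Y^n-x)(t)-\int_0^t\phi\dd\Delta-\int_0^t\big(\Wt^n(s-)-\phi(s)\big)\dd H^n(s).
\]
Since $\int_0^t\phi\dd\Delta=\phi(t)\Delta(t)-\int_0^t\Delta\dot\phi\dd s$, the first two terms together have modulus at most $\eta$. For the third, set
\[
d_k=\sup\big\{|\Wt^n(t)-\phi(t)|:\ t\in[0,T],\ \fl{nt}\le k\big\}.
\]
The measure $\mathrm{d}H^n$ has mass $\Theta_i/n$ at the point $(i+1)/n$. As $\phi$ is continuous, the integrand at that point has modulus at most $d_i$. Thus \eqref{eq:lip} gives
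\[
d_k\le2\eta+\frac2n\sum_{i<k}|\Theta_i|\,d_i,\qquad 0\le k\le\fl{nT}.
\]
By induction, $d_k\le2\eta\prod_{i<k}(1+2|\Theta_i|/n)\le2\eta e^{2K_n}$. Take $k=\fl{nT}$.
\end{proof}

\subsection{A Chernoff bound}
For an array $U=(U^n_i)$, let
\[
M_n(U)=\max_{0\le j\le k\le\fl{nT}}\ \sum_{i=j}^{k-1}U^n_i\ \ge0 .
\]

\begin{lemma}\label{lem:chernoff}
Suppose that $U^n_0,U^n_1,\dots$ are i.i.d.\ for each $n$, that $\sup_n\EE e^{a|U^n_0|}<\infty$, and that $\limsup_n\EE U^n_0<0$. Then $M_n(U)/s_n\se0$.
\end{lemma}

\begin{proof}
The inequality $e^v\le1+v+v^2e^{|v|}$ gives a constant $c$ such that $\EE e^{\lambda U^n_0}\le1+\lambda\EE U^n_0+c\lambda^2$ for all $n$ and all $\lambda\in(0,a/2]$. Fix $\lambda$ so small that the right side is at most $1$ for all large $n$. For such $n$, Markov's inequality and a union bound over $(j,k)$ give
\[
\PP\big(M_n(U)>\delta s_n\big)\le(nT+1)^2e^{-\lambda\delta s_n}.
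\]
The claim follows because $s_n/\log n\to\infty$ and $s_n/b_n^2\to\infty$.
\end{proof}

\begin{corollary}\label{cor:theta}
We have $\|H^n-\theta\id\|_T\se0$. Moreover, $\{K_n>\kappa\}$ is negligible for $\kappa=1+T(1+\EE|\Theta_0|)$.
\end{corollary}

\begin{proof}
For every $\delta>0$,
\begin{align*}
\|H^n-\theta\id\|_T&\le\delta T+\tfrac1n\big(|\theta|+M_n(\Theta-\theta-\delta)+M_n(\theta-\Theta-\delta)\big),\\
K_n&\le\kappa-1+\tfrac1nM_n\big(|\Theta|-\EE|\Theta_0|-1\big).
\end{align*}
Lemma~\ref{lem:chernoff} applies to all three arrays, and $s_n\le n$ for large $n$.
\end{proof}

\section{Proofs for the MDP Results in Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} (i) and (ii)}
In both cases $\mu=\theta\Ws$, so $\EE\xi^n_0=\mu_n-\mu$. Also $\operatorname{Var}\xi^n_0\to\sigma^2:=\sigma_X^2+(\Ws)^2\sigma_\Theta^2>0$, and $\EE e^{a'|\xi^n_0|}$ is bounded in $n$ for $a'=a/(1+\Ws)$. By Theorem~\ref{thm:RW}, the walk $S^n$ in \eqref{eq:S} satisfies an MDP with rate function $J=J_\sigma$. Since
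\[
Y^n(t)=\Wt^n_0+S^n(t)+\frac{\sqrt n}{b_n}(\mu_n-\mu)\frac{\fl{nt}}n,
\]
Assumption~\ref{ass:mdp} gives
\begin{equation}\label{eq:Y}
\|Y^n-(w_0+S^n+r\id)\|_T\se0 .
\end{equation}

For $\psi\in\AC_0$, let $F(\psi)=\mathcal{M}_\theta(w_0+\psi+r\id)$ in case (i) and $F(\psi)=\mathcal{R}_\theta(w_0+\psi+r\id)$ in case (ii). In the latter case $w_0\ge0$, because $\Wt^n_0\ge0$. The rate function in the theorem is
\begin{equation}\label{eq:I}
I(\phi)=\inf\{J(\psi):\ \psi\in\AC_0,\ F(\psi)=\phi\}.
\end{equation}
In case (ii) this is the definition. In case (i), the Cauchy--Schwarz inequality gives $J(\psi)\le I_X(\psi_1)+I_\Theta(\psi_2)$ whenever $\psi=\psi_1-\Ws\psi_2$. Equality holds for $\psi_1=\sigma_X^2\psi/\sigma^2$ and $\psi_2=-\Ws\sigma_\Theta^2\psi/\sigma^2$, which proves \eqref{eq:I}.

The sets $\mathcal{K}_\alpha=\{J\le\alpha\}$ are compact and $F$ is continuous on them (Appendix~\ref{app}). Hence $\{I\le\alpha\}=\bigcap_{\alpha'>\alpha}F(\mathcal{K}_{\alpha'})$ is compact. The two bounds in the MDP come from the following local statement.

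\medskip
\noindent\textbf{Claim.} \emph{If $\psi\in\AC_0$ and $G$ is an open set containing $F(\psi)$, then there is an open set $B$ containing $\psi$ such that $\{S^n\in B,\ \Wt^n\notin G\}$ is negligible.}
\medskip

To prove it, let $x=w_0+\psi+r\id$ and $\phi=F(\psi)$. Then $\phi\in\AC$ (Appendix~\ref{app}), and \eqref{eq:ref} holds for all large $n$. In case (ii) this is because $\beta_n=0$. In case (i), $\beta_n\to\infty$, so $\Gamma_{\beta_n}$ eventually fixes the bounded path $x-\theta\int_0^\cdot\phi\dd s=\phi$.

Choose $\epsilon>0$ such that $\{y:\|y-\phi\|_T<\epsilon\}\subset G$. Put $\delta=\epsilon e^{-2\kappa}/6$ and $B=\{y:\|y-\psi\|_T<\delta\}$, which is open (Appendix~\ref{app}). By \eqref{eq:Y} and Corollary~\ref{cor:theta}, outside a negligible sequence of events,
\[
\|Y^n-(w_0+S^n+r\id)\|_T\le\delta,\qquad N(\phi)\|H^n-\theta\id\|_T\le\delta,\qquad K_n\le\kappa .
\]
If also $S^n\in B$, then Lemma~\ref{lem:compare} gives $\|\Wt^n-\phi\|_T<2e^{2\kappa}\cdot3\delta=\epsilon$, so $\Wt^n\in G$. This proves the claim.

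\medskip
\emph{Lower bound.} Let $G$ be open, and let $\psi$ satisfy $J(\psi)<\infty$ and $F(\psi)\in G$. With $B$ as in the claim,
\[
\PP(\Wt^n\in G)\ge\PP(S^n\in B)-\PP(S^n\in B,\ \Wt^n\notin G).
\]
The MDP for $S^n$ gives $\liminf_nb_n^{-2}\log\PP(\Wt^n\in G)\ge-J(\psi)$. Now optimize over $\psi$.

\medskip
\emph{Upper bound.} Let $E$ be closed with $\inf_EI>0$, and let $0\le\alpha<\inf_EI$. Then $F(\mathcal{K}_\alpha)\subset E^c$. Apply the claim with $G=E^c$ at each point of $\mathcal{K}_\alpha$. Finitely many of the resulting sets $B$ cover $\mathcal{K}_\alpha$; call their union $O$. Then
\[
\PP(\Wt^n\in E)\le\PP(S^n\notin O)+\PP(S^n\in O,\ \Wt^n\in E),
\]
and the last event is negligible. Since $J>\alpha$ on the closed set $O^c$, we get $\limsup_nb_n^{-2}\log\PP(\Wt^n\in E)\le-\alpha$. Let $\alpha\uparrow\inf_EI$. \qed

\subsection{Proof of Theorem~\ref{thm:main} (iii)}
Here $\beta_n=0$ and $\xi^n_i=X^n_i$. The path $x(t)=-\sup_{s\le t}(-Y^n(s))^+$ is nonpositive and nonincreasing, so $\Gamma_0(x)=0$. Thus \eqref{eq:ref} holds with $\phi=0$. Moreover,
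\[
0\le(Y^n-x)(t)=\max\Big\{Y^n(t),\ \sup_{s\le t}\big(Y^n(t)-Y^n(s)\big)\Big\}\le\Wt^n_0+\frac{M_n(X)}{s_n}.
\]
Lemma~\ref{lem:compare} therefore gives
\[
\|\Wt^n\|_T\le2e^{2K_n}\Big(\Wt^n_0+\frac{M_n(X)}{s_n}\Big).
\]
We have $\Wt^n_0\se0$ by assumption, and $M_n(X)/s_n\se0$ by Lemma~\ref{lem:chernoff}, since $\mu_n\to\mu<0$. As $\{K_n>\kappa\}$ is negligible, $\|\Wt^n\|_T\se0$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}
Every path $F(\psi)$ lies in $\AC$, starts at $w_0$, and is nonnegative in case (ii). By \eqref{eq:I}, $I$ is infinite at all other paths. Let $\phi$ have these properties, and put
\[
g=\phi-w_0-r\id+\theta\int_0^\cdot\phi\dd s\in\AC_0 .
\]
In case (i), $F(\psi)=\phi$ if and only if $\psi=g$. So $I(\phi)=J(g)$, which is the stated formula.

In case (ii), \eqref{eq:Rtheta} shows that $F(\psi)=\phi$ if and only if $\psi=g-l$, where $l\in\AC_0$ satisfies $\dot l\ge0$ a.e.\ and $\dot l=0$ a.e.\ on $\{\phi>0\}$. On $\{\phi>0\}$ this forces $\dot\psi=\dot\phi-r+\theta\phi$. On $\{\phi=0\}$ we have $\dot\phi=0$ a.e., so $\dot\psi^2=(r+\dot l)^2\ge(r^+)^2$. Equality is attained by $\dot l=(-r)^+1_{\{\phi=0\}}$. \qed

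\begin{remark}
The proof of (i) and (ii) uses the equation $\mu=\theta\Ws$ but not the stability of this equilibrium. Hence (i) also holds when $\mu<0$ and $\theta<0$, and (ii) also holds when $\theta<0$. With the identity map in place of $\Gamma_{\beta_n}$, the same proof gives the MDP for the unreflected recursion, Theorem 4.3 of \citet{FHP}.
\end{remark}

\appendix

\section{Background on Reflection Maps and the $J_1$ Topology}\label{app}

\subsection{The maps $\mathcal{M}_\theta$ and $\mathcal{R}_\theta$}
By Skorokhod's lemma \citep[Section~6.2]{CY01}, \eqref{eq:Rtheta} is equivalent to $\phi=\Gamma_0(x-\theta\int_0^\cdot\phi\dd s)$. The equation for $\mathcal{M}_\theta$ is the same with $\Gamma_0$ omitted. In view of \eqref{eq:lip}, Picard iteration solves both equations. In either case, solutions $\phi,\phi'$ with inputs $x,x'$ satisfy
\[
\|\phi-\phi'\|_t\le2\|x-x'\|_T+2|\theta|\int_0^t\|\phi-\phi'\|_s\dd s .
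\]
By Gronwall's lemma, both maps are well defined and Lipschitz in the uniform norm.

If $x\in\AC$, then $u=x-\theta\int_0^\cdot\phi\dd s$ is in $\AC$. So is $l=\Gamma_0(u)-u$, because $0\le l(t)-l(s)\le\int_s^t|\dot u|$ for $s\le t$. Hence both maps send absolutely continuous inputs to $\AC$.

\subsection{Uniform balls}
The $J_1$ distance is at most the uniform distance, so an open set contains a uniform ball around each of its points. Conversely, let $\psi$ be continuous, and let $y_k\to y$ in $\DD$ with time changes $\lambda_k$. Then
\[
\|y_k-\psi\|_T=\|y_k\circ\lambda_k-\psi\circ\lambda_k\|_T\to\|y-\psi\|_T .
\]
So uniform open balls around continuous paths are open in $\DD$, and the two topologies agree on the continuous paths.

\end{document}
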